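\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Coarse extrinsic curvature in arbitrary directions\\ and at independent scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading term of the coarse extrinsic curvature of Arnaudon, Li and Petko for any closed submanifold of a Riemannian manifold and any tangent direction. This settles the case they left open. Off-diagonal entries of the second fundamental form contribute a new term, whose coefficient is the energy of a Neumann problem on the cross-section of the test measures. No relation is imposed between the two radii of the measures and the distance of their centres, and the remainder has optimal order. As an application, we retrieve the norm of the mean curvature, the Ricci tensor and the norms of all normal curvatures of a Euclidean submanifold of any codimension.
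\end{abstract}

\tableofcontents

\section{Introduction}

Curvature can be detected by comparing the distance between two points with the cost of moving mass between their neighbourhoods. For geodesic balls this is Ollivier's coarse Ricci curvature \cite{Oll}. Arnaudon, Li and Petko \cite{ALP} replaced the balls by pieces of a tube around a submanifold, and found that the comparison then detects how the submanifold bends.

Let $M$ be a closed smooth submanifold of dimension $m\ge1$, embedded in a complete Riemannian manifold $N$ of dimension $m+k$. Write $\II$ for its second fundamental form and $H=\operatorname{tr}\II$ for its mean curvature vector. For $x\in M$, let $\mu_x^{\sigma,\eps}$ be the normalized restriction of the volume of $N$ to
\[
\{\exp^N_{x'}\xi:\ x'\in M,\ d_M(x,x')<\eps,\ \xi\in T_{x'}M^\perp,\ |\xi|<\sigma\}.
\]
If $\sigma$ or $\eps$ is zero we take the weak limit. The coarse extrinsic curvature is
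\[
\kappa_{\sigma,\eps}(x,y)=1-\frac{W_1(\mu_x^{\sigma,\eps},\mu_y^{\sigma,\eps})}{d_N(x,y)},
\]
where $W_1$ is the Wasserstein distance with cost $d_N$. Throughout we put
\[
r=\sigma\vee\eps,\qquad s_1=\frac{\eps^2}{m+2},\qquad s_2=\frac{\sigma^2}{k+2}.
\]
For a unit vector $v\in T_xM$, let $B_v$ be the restriction of $\II(v,\cdot)$ to $v^\perp\cap T_xM$, and let $|B_v|$ be its Hilbert--Schmidt norm.

The main theorem of \cite{ALP} states that for $y=\exp^M_x(\delta v)$,
\begin{equation}\label{old}
\kappa_{\sigma,\eps}(x,y)=\Big(\frac{s_1}2-s_2\Big)\ip{\II(v,v)}{H}+O(\delta^3),
\end{equation}
under three assumptions: $N=\R^{m+k}$, $r\le\delta/4$, and $B_v=0$. On a hypersurface the last assumption says that $v$ is a principal direction. In higher codimension it may fail for every $v$, and the general case is left open in \cite[Remark 4.2]{ALP}.

On the intrinsic side, Ollivier's expansion \cite[Example 7]{Oll} is the case $k=0$, with remainder $O(\eps^3+\eps^2\delta)$. It has been extended to weighted manifolds \cite{ALP2} and to random geometric graphs \cite{HLTK,GW}. Braun and Li \cite{BL} recently proved a Lorentzian version for measures on spacelike slices and thin tubes, in the range $\eps=o(\delta^{5/2})$. We know of no earlier determination of $\kappa_{\sigma,\eps}$ when $B_v\neq0$.

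\subsection*{Main Results}

One new constant enters. On the cross-section $\Omega=\B^{m-1}_\eps\times\B^k_\sigma$, a product of Euclidean balls with points $w=(\alpha,\beta)$, consider the probability measure with density proportional to $\ell=\sqrt{\eps^2-|\alpha|^2}$. Denote its expectation by $\E$. For $m\ge2$ and $k\ge1$, define
\begin{equation}\label{defE}
\cE(\sigma,\eps)=\sup_{\varphi\in C^1(\overline\Omega)}\E\big[2(\alpha_1\partial_{\beta_1}\varphi-\beta_1\partial_{\alpha_1}\varphi)-|\nabla\varphi|^2\big].
\end{equation}
This function depends only on $m,k,\sigma,\eps$ and is homogeneous of degree two in the radii. We show in Lemma \ref{Ebounds} that
\begin{equation}\label{bounds}
\frac{(s_1-s_2)^2}{s_1+s_2}\le\cE\le s_1+s_2,\qquad \cE\ge c_{m,k}\,r^2,\quad c_{m,k}>0.
\end{equation}
Its limiting values are therefore $\cE(0,\eps)=s_1$ and $\cE(\sigma,0)=s_2$. We do not have an elementary formula for the other values. If $m=1$ or $k=0$, then $B_v=0$ and we set $\cE=0$.

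Let $\Ric^\top(v)$ and $\Ric^\perp(v)$ be the traces of the form $\ip{R^N(\cdot,v)v}{\cdot}$ over $T_xM$ and $T_xM^\perp$. Their sum is $\Ric^N(v,v)$.

\begin{theorem}\label{main}
For a unit tangent vector $v$ of $M$, set
\[
K_{\sigma,\eps}(v)=\Big(\frac{s_1}2-s_2\Big)\ip{\II(v,v)}{H}-\frac12\cE(\sigma,\eps)|B_v|^2+\frac{s_1}2\Ric^\top(v)+\frac{s_2}2\Ric^\perp(v).
\]
There are $r_0,C>0$, depending only on $M\subset N$, such that for every unit speed geodesic $\gamma$ of $M$, all $0<\delta\le r_0$ and all $0\le\sigma,\eps\le r_0$,
\[
\big|\kappa_{\sigma,\eps}\big(\gamma(-\tfrac\delta2),\gamma(\tfrac\delta2)\big)-K_{\sigma,\eps}(\dot\gamma(0))\big|\le Cr^2(r^2+\delta^2).
\]
\end{theorem}

The two supports may overlap, and the tube may be arbitrarily thin. Both $r^4$ and $r^2\delta^2$ are needed in the remainder, already for planar curves (Proposition \ref{sharp}). For $k=0$ we obtain Ollivier's formula with remainder $O(\eps^4+\eps^2\delta^2)$, the Ricci curvature being taken at the midpoint.

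Evaluating $K_{\sigma,\eps}$ at an endpoint changes it by $O(r^2\delta)$. Together with \eqref{bounds}, this gives the following.

\begin{corollary}
Let $N=\R^{m+k}$ and $y=\exp^M_x(\delta v)$. Then
\[
\kappa_{\sigma,\eps}(x,y)=\Big(\frac{s_1}2-s_2\Big)\ip{\II(v,v)}{H}-\frac12\cE(\sigma,\eps)|B_v|^2+O(r^4+r^2\delta).
\]
In particular, \eqref{old} holds throughout the range $r\le\delta/4$ if and only if $B_v=0$.
\end{corollary}

\subsubsection*{Discussion}

As the centre of a test measure moves in the direction $v$, its cross-section rotates with velocity
\[
V(\alpha,\beta)=(-B_v^*\beta,\ B_v\alpha).
\]
Mass need not follow this rotation. We may add to $V$ any field $X$ that preserves the measure on $\Omega$, and the cheapest choice makes $V+X$ a gradient $\nabla u$. The resulting cost per unit length is $\frac12\E|\nabla u|^2=\frac12\cE|B_v|^2$. This projection onto gradients is familiar from the linearization of the quadratic Wasserstein distance \cite{Pey}. On a planar section with constant weight, $u$ would be the warping function of Saint-Venant's torsion problem.

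To make this rigorous at all scales, we choose coordinates in which both supports are exactly round cylinders, and write the difference of the measures as an average over chords. The chords join mirror-image points, a pairing taken from \cite{ALP}. We then add the field $X$, as in Beckmann's flow formulation of transport \cite{Bec}. As in \cite{Oll}, the test function is a signed distance to a hypersurface; here that hypersurface is a smoothed graph of $-u$. The duality gap is quadratic in the angle between the flow and the gradient of the test function, which leads to the fourth-order remainder.

Section 2 constructs the field $X$, the coordinates and the flow. Section 3 treats examples in low dimension. Theorem \ref{main} is proved in Section 4 and applied in Section 5.

\section{Preliminaries}

In Sections 2 and 4 we assume $\sigma,\eps>0$. All constants $C$ are independent of $\sigma,\eps,\delta$ and $\gamma$, so the remaining cases follow by passing to the limit. We put
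\[
h=\delta/2,\qquad \eta=r(r+h),
\]
and take $r+h$ small. The remainder in Theorem \ref{main} is comparable to $\eta^2$.

\subsection{The model cylinder}

Let $(p,\beta)$ be uniformly distributed in $\B^m_\eps\times\B^k_\sigma$, and write $p=(p_1,\alpha)$ and $w=(\alpha,\beta)$. Each coordinate of $p$ has variance $s_1$, and each coordinate of $\beta$ has variance $s_2$. The law of $w$ is the one used in \eqref{defE}, and $p_1=\ell\tau$ with $\tau$ uniform on $[-1,1]$ and independent of $w$. Let $\lambda$ be a further independent uniform variable on $[-1,1]$. We write $\E_\lambda$ for the average over $\lambda$ alone, $\E$ for the full expectation and $\|\cdot\|$ for the $L^2$ norm.

Define $a\ge0$ by
\begin{equation}\label{defa}
a^2=h^2+\ell^2+2h\ell\tau=(h+p_1)^2+\eps^2-|p|^2.
\end{equation}
Since also $a^2=(\ell+h\tau)^2+h^2(1-\tau^2)$, we have
\begin{equation}\label{aprop}
|\partial a/\partial\ell|\le1,\qquad a\le r+h,\qquad |a^2-h^2|\le2\eta,\qquad \E(a^2-h^2)=\E\ell^2=3s_1.
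\end{equation}

\begin{lemma}[Mirror pairs]\label{mirror}
For every continuous function $\Phi$,
\[
\E[\Phi(p_1+h,w)-\Phi(p_1-h,w)]=2h\,\E\,\frac{\Phi(a,w)-\Phi(-a,w)}{2a}.
\]
\end{lemma}
\begin{proof}
Given $w$, the variable $a$ has density $a/(2h\ell)$ on $[|h-\ell|,h+\ell]$. Both conditional expectations thus equal $\frac1{2\ell}\int_{|h-\ell|}^{h+\ell}(\Phi(t,w)-\Phi(-t,w))\,dt$.
\end{proof}

On a bounded Lipschitz domain, the $L^2$ Poincar\'e inequality remains true when the gradient is multiplied by the distance to the boundary \cite{BS}. Scaling and subadditivity of the variance give, for bounded $C^1$ functions on the open cylinder,
\begin{equation}\label{poincare}
\operatorname{Var}\Psi\le C\,\E\big[(\eps-|p|)^2|\nabla_p\Psi|^2+\sigma^2|\nabla_\beta\Psi|^2\big].
\end{equation}

\subsection{The Neumann problem on the cross-section}

\begin{lemma}\label{Ebounds}
The bounds \eqref{bounds} hold for $m\ge2$ and $k\ge1$.
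\end{lemma}
\begin{proof}
Completing the square in \eqref{defE} gives $\cE\le s_1+s_2$. Testing with multiples of $\alpha_1\beta_1$ gives the first lower bound. Since $\E\beta_1^4=3s_2^2\frac{k+2}{k+4}$, multiples of $\alpha_1\beta_1^3$ give
\[
\cE\ge\frac{9s_2^2}{10r^6}\Big(s_1-\frac{k+2}{k+4}s_2\Big)^2.
\]
The two lower bounds are continuous and homogeneous of degree two in $(\sigma,\eps)$, and they have no common zero on $\{r=1\}$. Hence $\cE\ge c_{m,k}r^2$.
\end{proof}

Fix a linear map $B:\R^{m-1}\to\R^k$ with $|B|\le C$, and let $V(w)=(-B^*\beta,B\alpha)$. The next two lemmas are uniform in the ratio $\sigma/\eps$.

\begin{lemma}[Warping function]\label{warp}
There is an even Lipschitz function $u$ on $\Omega$ such that $X=\nabla u-V$ satisfies
\begin{equation}\label{divfree}
\E[X\cdot\nabla\varphi]=0\qquad\text{for all }\varphi\in C^1(\overline\Omega),
\end{equation}
and which has the following properties:
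\begin{itemize}
\item[(i)] $\|\nabla u\|^2=\cE|B|^2$;
\item[(ii)] $|\nabla u|\le Cr$ almost everywhere, and $\|\nabla^2u\|\le C$;
\item[(iii)] $\|\nabla(u-u_0)\|\le C(\sigma\wedge\eps)$ for one of the functions $u_0=\pm\ip{B\alpha}{\beta}$;
\item[(iv)] $\E|X\cdot\nabla\ell|^4\le Cr^4$.
\end{itemize}
\end{lemma}
\begin{proof}
If $m=1$ or $k=0$, take $u=0$. Otherwise suppose first that $\ip{B\alpha}\beta=\alpha_1\beta_1$. Temporarily replace the weight $\ell$ by $\ell_\vartheta=(\ell^2+\vartheta)^{1/2}$ with $\vartheta>0$. This weight is smooth, positive and log-concave on the closed ball. Let $L_1=\ell_\vartheta^{-1}\operatorname{div}_\alpha(\ell_\vartheta\nabla_\alpha)$ and $L_2=\Delta_\beta$, both with Neumann conditions.

We use two standard consequences of Bochner's formula for a smooth log-concave weight on a convex domain (see \cite[Chapter 3]{Wang}). The first is $\|\nabla^2\varphi\|\le\|L_i\varphi\|$ for smooth $\varphi$ satisfying the Neumann condition. The second is $\sup|\nabla e^{tL_i}\varphi|\le\sup|\nabla\varphi|$.

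Expand $\alpha_1=\sum\xi_i$ and $\beta_1=\sum\zeta_j$ in orthogonal eigenfunctions of $-L_1$ and $-L_2$, with eigenvalues $\lambda_i,\nu_j>0$. Then $\sum\lambda_i\|\xi_i\|^2=\sum\nu_j\|\zeta_j\|^2=1$. Put
\[
U=\sum_{i,j}\frac{\nu_j}{\lambda_i+\nu_j}\xi_i\zeta_j,\qquad
\tilde U=\alpha_1\beta_1-U=\sum_{i,j}\frac{\lambda_i}{\lambda_i+\nu_j}\xi_i\zeta_j,\qquad u=U-\tilde U.
\]
Testing against products of eigenfunctions shows that $\nabla U$ and $\nabla\tilde U$ are the orthogonal projections of $\alpha_1\nabla\beta_1$ and $\beta_1\nabla\alpha_1$ onto gradients. This proves \eqref{divfree}. It also gives $\|\nabla U\|\le\eps$ and $\|\nabla\tilde U\|\le\sigma$. Then (iii) follows from $u+\alpha_1\beta_1=2U$ and $u-\alpha_1\beta_1=-2\tilde U$.

The series give $\|L_1U\|^2=\|L_2\tilde U\|^2\le\frac14$ and $\|\nabla_\alpha\nabla_\beta U\|\le1$. Hence $\|\nabla^2u\|\le C$. For the pointwise bound, write
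\[
U=-\int_0^\infty(e^{tL_1}\alpha_1)\,\partial_t(e^{tL_2}\beta_1)\,dt.
\]
On the half-ball $\{\beta_1>0\}$, the odd function $e^{tL_2}\beta_1$ solves the heat equation, with Dirichlet condition on the flat boundary and Neumann condition on the round one. The function $\beta_1$ is a supersolution of this problem. By comparison and the semigroup property, $e^{tL_2}\beta_1$ decreases to zero there. Thus $\int_0^\infty|\partial_te^{tL_2}\beta_1|\,dt=|\beta_1|$, and so $|\nabla_\alpha U|\le\sigma$. Since $L_1\alpha_1=-\alpha_1/\ell_\vartheta^2$, the same argument gives $|\nabla_\beta\tilde U|\le\eps$. This proves (ii).

These bounds are uniform in $\vartheta$, and $\ell_\vartheta$ decreases uniformly to $\ell$ as $\vartheta\to0$. By weak lower semicontinuity, a weak-$*$ limit point in $W^{1,\infty}$ satisfies \eqref{divfree}, (ii) and (iii) for the weight $\ell$. It is odd in $\alpha_1$, odd in $\beta_1$ and even in each other coordinate. Equations \eqref{divfree} and \eqref{defE} give $\|\nabla u\|^2=\cE$.

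For general $B$, take the linear combination of the solutions for its matrix entries. Their gradients are mutually orthogonal by parity, which gives (i).

Finally, $\operatorname{div}(\ell X)=0$ and $\operatorname{div}V=0$ imply $X\cdot\nabla\ell=-\ell\Delta u$. Directly, $X\cdot\nabla\ell=-X\cdot(\alpha,0)/\ell$. Multiplying these identities yields $|X\cdot\nabla\ell|^2\le Cr^2|\Delta u|$, and (iv) follows from (ii).
\end{proof}

\begin{lemma}[Smoothing]\label{smooth}
For $0<\varrho\le r$ there is a smooth even function $u_\varrho$ on $\R^{m-1+k}$, with $u_\varrho(0)=0$ and $|\nabla u_\varrho|\le Cr$, such that
\[
\omega(w):=\sup_{|w'-w|\le\varrho}|\nabla u_\varrho(w')-\nabla u(w)|
\]
satisfies $\|\omega\|\le C\varrho$. The constants do not depend on $\varrho$.
\end{lemma}
\begin{proof}
We may assume $m\ge2$ and $k\ge1$. Put $\tilde u=u-u_0$ and
\[
D(\alpha,\beta)=\big((1-2\varrho/\eps)\alpha,\ (1-2\varrho/\sigma)\beta\big).
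\]
On the convex set $\Omega+\B_{2\varrho}$, define $u^*=u_0$ if $4\varrho>\sigma\wedge\eps$, and $u^*=u_0+\tilde u\circ D$ otherwise. Extend $u^*$ to an even $Cr$-Lipschitz function on the whole space. Let $u_\varrho$ be its convolution with a standard even mollifier supported in $\B_\varrho$, minus a constant.

Then $\omega(w)$ is at most $C$ times the average of $|\nabla u^*(w+\zeta)-\nabla u(w)|$ over $|\zeta|<2\varrho$. It suffices to bound the $L^2$ norm of this difference by $C\varrho$ for each $\zeta$. In the first case this follows from Lemma \ref{warp}(iii). In the second case, put $w_s=(1-s)w+sD(w+\zeta)$. The difference is
\[
\nabla u_0(\zeta)+(D-I)\nabla\tilde u(w)+D\int_0^1\nabla^2\tilde u(w_s)\,(w_1-w)\,ds.
\]
The first two terms have norm at most $C\varrho$, again by (iii). On each factor of $\Omega$, the map $w\mapsto w_s$ is a homothety of ratio in $[\frac12,1]$ centred at a point of that factor. Its Jacobian is bounded below, and $\ell(w_s)\ge\ell(w)/2$ by concavity. Hence $\|\nabla^2\tilde u(w_s)\|\le C$. Since $|w_1-w|\le C\varrho$, the proof is complete.
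\end{proof}

\subsection{Test measures in adapted coordinates}

Let $o=\gamma(0)$, $v=\dot\gamma(0)$, $x_\pm=\gamma(\pm h)$, $\mu_\pm=\mu^{\sigma,\eps}_{x_\pm}$ and $B=B_v$. Identify $T_oM$ with $\R^m$ and $T_oM^\perp$ with $\R^k$ by orthonormal bases with $e_1=v$. The charts below depend smoothly on these bases, which range over a compact set. This makes our constants independent of $\gamma$. While constructing the charts we allow $h$ to have either sign or to vanish.

\begin{lemma}[Two-centre chart]\label{chart}
For small $h$ there are parametrizations $\psi_h$ of a neighbourhood of $o$ in $M$, defined on a fixed ball and smooth and even in $h$, such that $\psi_0=\exp_o^M$, $\psi_h(t,0)=\gamma(t)$ and
\[
d_M(x_\pm,\psi_h(t,\alpha))^2=(t\mp h)^2+|\alpha|^2.
\]
\end{lemma}
\begin{proof}
Use normal coordinates $(s,\xi)\in\R\times\R^{m-1}$ at $o$. Put $\rho_h=d_M(\gamma(h),\cdot)^2$ and
\[
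T_h=\frac{\rho_{-h}-\rho_h}{4h},\qquad S_h=\frac{\rho_h+\rho_{-h}}2-T_h^2-h^2.
\]
These functions are smooth in $(h,s,\xi)$ and even in $h$. The first variation formula gives $T_0=s$ and $S_0=|\xi|^2$. On $\{\xi=0\}$ we have $\rho_h=(s-h)^2$, and also $\partial_\xi\rho_h=0$ by the Gauss lemma. Hence $T_h=s$, $S_h=0$ and $\partial_\xi S_h=0$ there.

Taylor's formula with integral remainder now gives $S_h=\ip{\Theta_h\xi}\xi$, where the symmetric matrix $\Theta_h(s,\xi)$ is smooth and even in $h$, and $\Theta_0=I$. The map $(s,\xi)\mapsto(T_h,\Theta_h^{1/2}\xi)$ is the identity for $h=0$, so it is a chart for small $h$. Let $\psi_h$ be its inverse. The distance formula is the identity $(T_h\mp h)^2+S_h=\rho_{\pm h}$.
\end{proof}

Extend the normal basis at $o$ to a frame $(\mathbf n_i)$ by normal parallel transport along radial geodesics of $M$. Define
\[
\phi_h(t,\alpha,\beta)=\exp^N_{\psi_h(t,\alpha)}\Big(\sum_i\beta_i\mathbf n_i\Big),
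\]
and let $J_h$ be the density of the volume of $N$ in these coordinates. By Lemma \ref{chart},
\begin{equation}\label{measures}
\mu_\pm(F)=Z_\pm^{-1}\,\E\big[(J_h\cdot F\circ\phi_h)(p_1\pm h,w)\big],\qquad Z_\pm=\E J_h(p_1\pm h,w).
\end{equation}
Taking Hessians in the distance formula shows that $d\psi_h(\pm h,0)$ is an isometry. Thus $J_h(\pm h,0)=1$.

We also need a chart of $N$. Write $d_N(x_-,x_+)=2|h|L$. The number $L$, the midpoint of the ambient geodesic through $x_-$ and $x_+$, and its unit tangent there (oriented close to $v$) are smooth and even in $h$. In particular $L=1+O(h^2)$. Complete this tangent to an orthonormal frame by parallel transport from $o$ and the Gram--Schmidt process. Let $z=(z_1,z')$ be the resulting Fermi coordinates along the ambient geodesic, centred at its midpoint. They too are smooth and even in $h$. In these coordinates the metric is $g=I+O(|z'|^2)$ and the Christoffel symbols are $O(|z'|)$. For $h=0$,
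\begin{equation}\label{g11}
g_{11}(z)=1-\ip{R^N(z',v)v}{z'}+O(|z|^3);
\end{equation}
see \cite{Gray} for these standard facts.

From now on $\phi_h$ takes its values in this chart. Then $\phi_h(\pm h,0)=\pm hLe_1$, and
\begin{equation}\label{jet}
\phi_0(p,\beta)=p+\beta+\tfrac12\II(p,p)-A_\beta p+O(|(p,\beta)|^3),
\end{equation}
where $\ip{A_\beta p}{p'}=\ip{\II(p,p')}\beta$.

\subsection{Transport along chords}

Define $\bc,\bb,j,q$ by
\[
\phi_h(\pm a,w)=\bc\pm a\bb,\qquad J_h(\pm a,w)=j\pm aq.
\]
They are smooth in $(h,a,w)$ and even in each of $h$ and $a$, hence smooth in $(h^2,a^2,w)$ by Whitney's theorem \cite{Whi}. At $a=h$, $w=0$, their values are $0$, $Le_1$, $1$ and $0$. Expanding in $(a^2-h^2,w)$ and using \eqref{aprop} and \eqref{jet}, we find
\begin{equation}\label{first}
\begin{gathered}
\bc=(0,w)+O(\eta),\qquad \bb=\big(L-\ip{\II(v,v)}\beta,\ V(w)\big)+O(\eta),\\
j=1+O(r),\qquad q=q_0\cdot w+O(\eta),\qquad \E q=O(r^2).
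\end{gathered}
\end{equation}
Here $q_0$ is a bounded deterministic vector. Consider the random point
\[
P=\bc+\lambda a\bb
\]
on the coordinate segment from $\phi_h(-a,w)$ to $\phi_h(a,w)$. Its transverse part is $P'=w+O(\eta)$. Fix $C_0$ so that
\[
\mathcal R=\{|z_1|\le C_0(r+h),\ |z'|\le C_0r\}
\]
contains the $r$-neighbourhoods of all these segments and of both supports.

Let $\theta^\circ=X\cdot\nabla_wa$, where the derivative is taken with $\tau$ fixed. By \eqref{aprop} and Lemma \ref{warp}(iv), $\E|\theta^\circ|^4\le Cr^4$. For every smooth $\Phi(a,w)$,
\begin{equation}\label{zero}
\E[\partial_w\Phi\,X+\theta^\circ\partial_a\Phi]=0.
\end{equation}
To see this, fix $|\tau|<1$, replace $\ell$ by $\ell_\vartheta$ in the first formula of \eqref{defa}, and apply \eqref{divfree}. Dominated convergence applies as $\vartheta\to0$, because $\ell|\nabla\ell_\vartheta|\le\eps$.

Put $\theta=\theta^\circ\mathbf 1_{\{|\theta^\circ|\le\theta_0\}}$, where $\theta_0$ is a small fixed constant. Then
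\begin{equation}\label{theta}
\E\theta^4\le Cr^4,\qquad \E|\theta-\theta^\circ|\le Cr^4.
\end{equation}
Our flow is the following tangent vector at $P$:
\begin{equation}\label{defY}
Y=(j+\lambda aq)\bb+\partial_wP\,X+\theta\,\partial_aP.
\end{equation}
We denote its length in the metric $g(P)$ by $|Y|$.

We have $\partial_wP=(0,I)+O(r+h)$ and $\partial_aP=\lambda\bb+O(r+h)$. With $\chi=(r+h)(r+|\theta|)$, it follows that
\[
Y=(j+\lambda aq+\lambda\theta)\bb+(0,X)+O(\chi).
\]
Since $V+X=\nabla u$, \eqref{first} gives, for $\theta_0$ small,
\begin{equation}\label{direction}
\tfrac12\le|Y|\le2,\qquad Y/|Y|=(1,\nabla u(w))+O(\chi),\qquad \|\chi\|\le C\eta.
\end{equation}

\begin{proposition}[Flow representation]\label{repr}
Let $\bar Z=\frac12(Z_++Z_-)$ and $\bar\mu=\frac12(\mu_++\mu_-)$. If $F$ is smooth and $|dF|\le2$ on $\mathcal R$, then
\[
\frac{\bar Z}{2h}(\mu_+-\mu_-)(F)=\E[dF_P(Y)]+\cQ(F)+O(r^4),
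\]
where $\cQ(F)=\E[q\,(F(P)-\bar\mu(F))]$.
\end{proposition}
\begin{proof}
By \eqref{measures}, Lemma \ref{mirror} and the fundamental theorem of calculus in $\lambda$,
\begin{align*}
\frac{Z_+\mu_+(F)-Z_-\mu_-(F)}{2h}&=\E\Big[\frac1a\partial_\lambda\big((j+\lambda aq)F(P)\big)\Big]\\
&=\E\big[(j+\lambda aq)\,dF_P(\bb)+qF(P)\big].
\end{align*}
Taking $F=1$ gives $Z_+-Z_-=2h\,\E q$. The numerator on the left is $\bar Z(\mu_+-\mu_-)(F)+(Z_+-Z_-)\bar\mu(F)$. Now add \eqref{zero} with $\Phi=F(P)$, and replace $\theta^\circ$ by $\theta$ using \eqref{theta}.
\end{proof}

\section{Curves and surfaces}

\subsection{Symmetric planar curves}

Two exact computations, independent of Theorem \ref{main}, show that its remainder cannot be reduced.

\begin{proposition}\label{sharp}
Let $x_\pm=\gamma(\pm\delta/2)$, with all parameters small. For the unit circle,
\[
\kappa_{0,\eps}(x_-,x_+)=1-\frac{\sin\eps}\eps=\frac{\eps^2}6-\frac{\eps^4}{120}+O(\eps^6).
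\]
For a unit speed planar curve with curvature $1+t^2$ near $t=0$,
\[
\kappa_{\sigma,0}(x_-,x_+)=-\frac{\sigma^2}3-\frac{\sigma^2\delta^2}9+O(\sigma^2\delta^4).
\]
\end{proposition}
\begin{proof}
In both cases we may write $\gamma(t)=\int_0^t(\cos\vartheta,\sin\vartheta)$ with $\vartheta$ odd. The measure $\mu_+-\mu_-$ is odd under reflection in $\{z_1=0\}$ and nonnegative on $\{z_1>0\}$. Reflecting its negative part costs $2\mu_+(z_1)$, and the test function $z_1$ gives the same lower bound. Thus $W_1(\mu_-,\mu_+)=2\mu_+(z_1)$.

For the circle, $\mu_+(z_1)=\sin h\,\sin\eps/\eps$ and $|x_+-x_-|=2\sin h$.

For the second curve, $\vartheta(t)=t+t^3/3$, and $\mu_+$ has density $(1-\beta(1+h^2))/(2\sigma)$ on the normal segment at $x_+$. Hence
\[
\kappa_{\sigma,0}=-\frac{\sigma^2}3\,\frac{(1+h^2)\sin\vartheta(h)}{\int_0^h\cos\vartheta}=-\frac{\sigma^2}3\Big(1+\frac43h^2+O(h^4)\Big).\qedhere
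\]
\end{proof}

\subsection{Surface}

Let $M\subset\R^3$ have principal curvatures $k_1,k_2$, and let $v$ make an angle $\vartheta$ with the first principal direction. The leading term in Theorem \ref{main} reads
\[
\Big(\frac{\eps^2}8-\frac{\sigma^2}3\Big)(k_1+k_2)(k_1\cos^2\vartheta+k_2\sin^2\vartheta)-\frac{\cE(\sigma,\eps)}8(k_1-k_2)^2\sin^22\vartheta.
\]
On a minimal surface the first summand vanishes, so principal directions detect no bending at this order. Every other direction has strictly negative $K_{\sigma,\eps}$, unless $k_1=k_2=0$.

\section{General Riemannian submanifolds}

Fix geodesically convex balls $\mathcal U\Subset\mathcal U'$ about $o$, of fixed radii, with closures in the ambient chart. For small parameters, $\mathcal R\subset\mathcal U$. Call $F$ \emph{admissible} if it is smooth on $\mathcal U$ and $|dF|\le1$ there. By Kantorovich--Rubinstein duality and mollification, $W_1(\mu_-,\mu_+)$ is the supremum of $(\mu_+-\mu_-)(F)$ over admissible $F$.

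\subsection{The test function}

\begin{lemma}\label{test}
For $\varrho$ a suitable constant multiple of $\eta$, there is an admissible $f$ such that
\[
f(z)=z_1+u_\varrho(z')+O(r\eta)\quad\text{on }\mathcal R,\qquad \E\big[|Y|-df_P(Y)\big]\le C\eta^2.
\]
\end{lemma}
\begin{proof}
Let $\Sigma=\{z\in\overline{\mathcal U'}:z_1+u_\varrho(z')=0\}$. Let $f_0$ be the Riemannian distance to $\Sigma$, taken with the sign of $z_1+u_\varrho(z')$. It is $1$-Lipschitz on $\mathcal U'$, and $|f_0|\le C(r+h)$ on $\mathcal R$.

For $z\in\mathcal R$, let $\zeta(s)$ be a shortest geodesic from $\Sigma$ to $z$, parametrized by signed distance. Put $\Lambda=\max|\zeta'|$, where the prime denotes the transverse part. A priori $\Lambda\le C(r+h)$. Orthogonality to $\Sigma$ and the geodesic equation give
\[
\dot\zeta(0)=\big(1,\nabla u_\varrho(\zeta'(0))\big)+O(r^2+\Lambda^2),\qquad |\ddot\zeta|\le C\Lambda.
\]
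Therefore $\Lambda\le C_0r+C(r+h)(r+\Lambda(r+h))$, and so $\Lambda\le Cr$. It follows that along the geodesic
\[
|\dot\zeta'|\le Cr,\qquad |\zeta'(0)-z'|\le C\eta,\qquad \dot\zeta=\big(1,\nabla u_\varrho(\zeta'(0))\big)+O(\eta).
\]
Unit speed gives $\dot\zeta_1=1+O(r^2)$. The derivative of $\zeta_1+u_\varrho(\zeta')$ is thus $1+O(r^2)$, which proves the first assertion for $f_0$.

None of these constants depends on $\varrho$. We can therefore choose $\varrho=C_1\eta\le r$ so that $|\zeta'(0)-w|\le\varrho$ whenever $|z-P|\le\eta^2$. For almost every such $z$, the gradient of $f_0$ is the velocity of $\zeta$ at $z$. It is a unit vector, and it equals $(1,\nabla u(w))+O(\omega(w)+\eta)$. By \eqref{direction}, its angle with $Y$ is $O(\omega+\chi)$. Hence
\[
(df_0)_z(Y)\ge|Y|-C(\omega+\chi)^2-C\eta^2,
\]
where the last term accounts for the difference between $g(z)$ and $g(P)$.

Mollify $f_0$ in the chart at scale $\eta^2$ and divide by $1+C\eta^2$. The resulting function $f$ is admissible. It satisfies the first assertion, and it satisfies the last inequality at $z=P$ with a larger $C$. Finally $\|\omega\|+\|\chi\|\le C\eta$, by Lemma \ref{smooth} and \eqref{direction}.
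\end{proof}

\subsection{Optimality}

We first control the term $\cQ$, which records the variation of the volume density.

\begin{lemma}\label{source}
\begin{itemize}
\item[(i)] If $G$ is smooth and $|dG|\le2$ on $\mathcal R$, then $|\cQ(G)|\le C\eta\|dG_P\|+Cr^4$.
\item[(ii)] The function $f$ of Lemma \ref{test} satisfies $|\cQ(f)|\le C\eta^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Regard $\Psi=\E_\lambda G(P)$ as a function of $(p,\beta)$. Then
\[
\cQ(G)=\E[q(\Psi-\E\Psi)]+(\E q)(\E\Psi-\bar\mu(G)).
\]
By \eqref{defa}, $\nabla_pa=(h,-\alpha)/a$ and $a\ge\eps-|p|$. Hence $(\eps-|p|)|\nabla_pP|+\sigma|\nabla_\beta P|\le C(r+h)$. Inequality \eqref{poincare} gives $\|\Psi-\E\Psi\|\le C(r+h)\|dG_P\|$. Since $|q|\le Cr$, the first summand is at most $C\eta\|dG_P\|$ in absolute value.

For the second summand, put $t=\pm(h+p_1)$. The pair $(t,w)$ has the law of $(p_1\pm h,w)$. The normalized density in \eqref{measures} is $1+O(r)$, and $G$ oscillates by $O(r)$ on each support. Thus
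\[
\mu_\pm(G)=\E G(\phi_h(t,w))+O(r^2).
\]
By \eqref{defa}, $0\le a^2-t^2\le r^2$. Since $\bc$ and $\bb$ are smooth in $a^2$, the point $\phi_h(t,w)$ lies within $Cr^2$ of the point $\bc+t\bb$ of the chord. Consequently
\[
|G(\phi_h(t,w))-\Psi|\le Cr^2+Ca\,\E_\lambda|dG_P|.
\]
So $|\E\Psi-\bar\mu(G)|\le Cr^2+C(r+h)\|dG_P\|$. Multiplying by $\E q=O(r^2)$ proves (i).

(ii) On $\mathcal R$ we have $f=z_1+O(r^2)$. Since $(p,\beta)$ is centred, \eqref{measures} gives $\mu_\pm(z_1)=\pm hL+O(r^2)$. Hence $(\E q)\bar\mu(f)=O(r^4)$.

Next, Lemma \ref{test} and $P'=w+O(\eta)$ give
\[
\Psi:=\E_\lambda f(P)=\bc_1+u_\varrho(w)+O(r\eta)=O(\eta).
\]
Split $q$ and $\Psi$ into even and odd parts under $w\mapsto-w$, a symmetry which fixes $a$. The derivative $\partial_w\bc_1$ at $w=0$ is $O(h^2+a^2)$, because it vanishes at $h=a=0$ by \eqref{jet}. Since $u_\varrho$ is even, the odd part of $\Psi$ is $O(r(r+h)^2)$. By \eqref{first}, the even part of $q$ is $O(\eta)$ and its odd part is $O(r)$. Therefore $\E[q\Psi]=O(\eta^2)$.
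\end{proof}

\begin{proposition}\label{optimal}
We have $W_1(\mu_-,\mu_+)=2h\bar Z^{-1}\big(\E|Y|+O(\eta^2)\big)$.
\end{proposition}
\begin{proof}
Proposition \ref{repr} and Lemmas \ref{test} and \ref{source}(ii) give
\[
\frac{\bar Z}{2h}(\mu_+-\mu_-)(f)=\E|Y|+O(\eta^2),
\]
which proves the lower bound. For any admissible $F$, put $\Delta_F=|Y|-dF_P(Y)$. Since $|dF|\le1$ and $|Y|\ge\frac12$,
\[
\Delta_F\ge\tfrac14\big|\nabla F(P)-Y/|Y|\big|^2.
\]
For $G=F-f$ this gives $|dG_P|^2\le8(\Delta_F+\Delta_f)$, and hence
\[
dG_P(Y)=\Delta_f-\Delta_F\le2\Delta_f-\tfrac18|dG_P|^2.
\]
By Proposition \ref{repr} and Lemmas \ref{test} and \ref{source}(i),
\[
\frac{\bar Z}{2h}(\mu_+-\mu_-)(G)\le-\tfrac18\|dG_P\|^2+C\eta\|dG_P\|+C\eta^2\le C'\eta^2.
\]
Taking the supremum over $F$ proves the upper bound.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{optimal}, it remains to expand $\E|Y|$ and $\bar Z$.

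\emph{Step 1: reduction to a quadratic polynomial.} Treat $h,a,w,X,\theta$ in \eqref{defY} as independent variables. Then $\Gamma=\E_\lambda|Y|$ is smooth near the origin and even in $h$. The substitution $\lambda\mapsto-\lambda$ shows that $\Gamma$ is invariant under $(a,\theta)\mapsto(-a,-\theta)$.

As functions of $w$, the field $X$ is odd, while $a$ and $\theta$ are even. When taking the expectation we may therefore symmetrize $\Gamma$ under $(w,X)\mapsto(-w,-X)$. Taylor's formula in $\xi=(w,X,\theta)$ writes the symmetrized function as
\[
\Gamma_0(h,a)+\theta\,\Gamma_1(h,a)+\Gamma_2(h,a;\xi)+O(|a||\xi|^3+|\xi|^4).
\]
Here $\Gamma_2$ is a quadratic form in $(w,X)$ plus a multiple of $\theta^2$. Both $\Gamma_0$ and $\Gamma_2$ are even in $h$ and in $a$. The cubic terms carry a factor $a$ because they are odd in $\theta$.

Since $\E|\xi|^4\le Cr^4$, the remainder has expectation $O(\eta^2)$. Applying \eqref{zero} to a primitive of $\Gamma_1$ in $a$, and then \eqref{theta}, gives $\E[\theta\Gamma_1]=O(r^4)$. Setting $h=a=0$ in $\Gamma_2$ changes its expectation by $O(\eta^2)$. Finally, $\Gamma_0(h,h)=L$, because for $a=h$ and $\xi=0$ the point $P$ lies on the axis and $Y=Le_1$. Expanding $\Gamma_0$ in $a^2-h^2$ and using \eqref{aprop}, we conclude that
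\begin{equation}\label{reduction}
\E|Y|=L+3s_1\,\partial_{a^2}\Gamma_0(0,0)+\E\Gamma_2(0,0;\xi)+O(\eta^2).
\end{equation}
Thus we only need the quadratic Taylor terms of $\Gamma$ at $h=0$. The term in $a\theta$ is discarded, and $a^2$ is replaced by $3s_1$.

\emph{Step 2: the quadratic terms.} Set $h=0$, and write $O_3$ for terms of order at least three. By \eqref{jet}, the linear parts of $P'$ and $Y'$ are $w$ and $V+X$. Then \eqref{g11} gives
\[
\Gamma=j\bb_1+\partial_w\bc_1X+\theta\,\partial_a\bc_1+\tfrac12|V+X|^2-\tfrac12\ip{R^N(w,v)v}w+O_3.
\]
Up to $O_3$, the second term is the product of $X$ with the gradient of a quadratic polynomial in $w$, so it has mean zero by \eqref{divfree}. Up to $O_3$, the third term is a multiple of $a\theta$. We drop both.

The transverse part of $\partial_t\phi_0(t,w)$ is $V+t\,\II(v,v)$ to first order. The same expansion of the norm therefore gives
\[
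\frac1{2a}\int_{-a}^a|\partial_t\phi_0|\,dt=\bb_1+\tfrac12|V|^2+\frac{a^2}6|\II(v,v)|^2-\tfrac12\ip{R^N(w,v)v}w+O_3.
\]
Hence in \eqref{reduction} we may replace $\Gamma$ by
\begin{equation}\label{quad}
\frac j{2a}\int_{-a}^a|\partial_t\phi_0|\,dt-\frac{a^2}6|\II(v,v)|^2+\tfrac12|V+X|^2-\tfrac12|V|^2.
\end{equation}

The vector $\partial_t\phi_0$ is the value at time one of a Jacobi field along a normal geodesic. Its initial value $T=\partial_t\psi_0$ satisfies $|T|^2=1-\frac13\ip{R^M(\alpha,v)v}\alpha+O_3$. Its initial derivative is $-A_\beta T$ plus a normal vector of second order. The Jacobi equation yields
\[
|\partial_t\phi_0|^2=|T|^2-2\Big\langle\II(T,T),\sum_i\beta_i\mathbf n_i\Big\rangle+|A_\beta v|^2-\ip{R^N(\beta,v)v}\beta+O_3.
\]
Since $|A_\beta v|^2=\ip{\II(v,v)}\beta^2+|B^*\beta|^2$, we obtain
\begin{multline*}
|\partial_t\phi_0|=1-\ip{\II(v,v)}\beta+\tfrac12|B^*\beta|^2-\tfrac12\ip{R^N(\beta,v)v}\beta\\
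-\tfrac16\ip{R^M(\alpha,v)v}\alpha+(\text{bilinear in $(t,\alpha)$ and $\beta$})+O_3.
\end{multline*}
The bilinear term has mean zero.

The volume density is $J_0=1-\ip H\beta+J^{(2)}(t,w)+O_3$, with $J^{(2)}$ a quadratic form. Since $\psi_0$ is a normal chart, $J^{(2)}(t,0)=-\frac16\Ric^M(v,v)t^2$. Thus
\[
j=1-\ip H\beta-\frac{a^2}6\Ric^M(v,v)+J^{(2)}(0,w)+O_3.
\]
We also know that $\|V\|^2=(s_1+s_2)|B|^2$ and $\|V+X\|^2=\cE|B|^2$. Substituting in \eqref{quad} and \eqref{reduction} gives
\begin{align*}
\E|Y|={}&L+\E J^{(2)}(0,w)-\Big(\frac{s_1}2+\frac{s_1}6\Big)\Ric^M(v,v)-\frac{s_1}2|\II(v,v)|^2\\
&+s_2\ip{\II(v,v)}H+\frac{s_2}2\big(|B|^2-\Ric^\perp(v)\big)+\frac{\cE-s_1-s_2}2|B|^2+O(\eta^2).
\end{align*}

\emph{Step 3: normalization.} Expand $J_h$ at $(\pm h,0)$, where it equals $1$. Terms of odd order in $(p,\beta)$ have mean zero. The average of the two Hessians is even in $h$, so it differs from the Hessian of $J_0$ at the origin by $O(h^2)$. Hence
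\[
\bar Z=1+\E J^{(2)}(0,w)-\frac{s_1}6\Ric^M(v,v)+O(\eta^2).
\]
Since $d_N(x_-,x_+)=2hL$ and $L=1+O(h^2)$, Proposition \ref{optimal} now gives
\begin{align*}
\kappa_{\sigma,\eps}(x_-,x_+)={}&\frac{s_1}2\big(\Ric^M(v,v)+|\II(v,v)|^2+|B|^2\big)-s_2\ip{\II(v,v)}H\\
&+\frac{s_2}2\Ric^\perp(v)-\frac12\cE|B|^2+O(\eta^2).
\end{align*}
By the Gauss equation, the expression in the first parentheses equals $\Ric^\top(v)+\ip{\II(v,v)}H$. This proves the theorem.
\end{proof}

\section{Applications}

In this section $N=\R^{m+k}$ with $k\ge1$.

\subsection{Point clouds}

Let $\hat\kappa$ be the coarse curvature obtained by replacing each of $\mu_\pm$ by the empirical measure of $n_\pm\ge n$ independent samples from it. This includes a homogeneous Poisson cloud, conditioned on the numbers of its points in two disjoint supports.

\begin{proposition}
If $m+k\ge3$, then in the setting of Theorem \ref{main},
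\[
\E|\hat\kappa-K_{\sigma,\eps}(v)|\le C\big(r^4+r^2\delta^2+r\delta^{-1}n^{-1/(m+k)}\big).
\]
\end{proposition}
\begin{proof}
A probability measure on a ball of radius $R$ in $\R^d$, $d\ge3$, has expected $W_1$ distance at most $C_dRn^{-1/d}$ from its empirical measure of size $n$ \cite[Theorem 1]{FG}. Apply this with $R=2r$. Then use the triangle inequality, the bound $|x_+-x_-|\ge\delta/2$ and Theorem \ref{main}.
\end{proof}

\subsection{Retrieving the second fundamental form}

By Theorem \ref{main}, $K_{\sigma,\eps}(v)$ is the limit of $t^{-2}\kappa_{t\sigma,t\eps}(x_-,x_+)$ as $t,\delta\to0$ at any relative rate. We now identify the information contained in these limits. In \cite[Section 5]{ALP}, the quantity $|H|^2$ is retrieved when $\II$ is diagonal in some orthonormal basis. Part (i) below removes that assumption.

\begin{corollary}
Fix $x\in M$, and let $\II^\circ$ be the trace-free part of $\II$ at $x$.
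\begin{itemize}
\item[(i)] For every orthonormal basis $(e_i)$ of $T_xM$,
\[
|H|^2=\frac23\sum_{i=1}^m\big((m+2)K_{0,1}(e_i)-(k+2)K_{1,0}(e_i)\big).
\]
\item[(ii)] The mean of $K_{\sigma,\eps}$ over the unit sphere of $T_xM$ is
\[
\Big(\frac{s_1}2-s_2\Big)\frac{|H|^2}m-\frac{\cE(\sigma,\eps)}{2(m+2)}|\II^\circ|^2.
\]
For $s_1=2s_2>0$ it is nonpositive, and it vanishes exactly when $x$ is umbilic.
\item[(iii)] The family $(K_{\sigma,\eps})$ at $x$ determines, and is determined by, the Ricci tensor of $M$ at $x$ together with the function $v\mapsto|\II(v,v)|$. If $k=1$ or $m\le3$, it determines $\II$ up to an isometry of the normal space.
\end{itemize}
\end{corollary}
\begin{proof}
On $T_xM$ consider the polynomials
\[
\mathsf A(v)=\ip{\II(v,v)}H,\quad \mathsf S(v)=\sum_i|\II(v,e_i)|^2,\quad \mathsf Q(v)=|\II(v,v)|^2,\quad \mathsf B=|v|^2\mathsf S-\mathsf Q.
\]
For unit $v$ we have $\mathsf B(v)=|B_v|^2$, and
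\[
(m+2)K_{0,1}=\tfrac12(\mathsf A-\mathsf B),\qquad (k+2)K_{1,0}=-\mathsf A-\tfrac12\mathsf B.
\]
This proves (i). It also shows that knowing the family $(K_{\sigma,\eps})$ is equivalent to knowing $\mathsf A$ and $\mathsf B$.

Differentiation in $v$ gives
\[
\Delta\mathsf Q=4\mathsf A+8\mathsf S,\qquad \Delta\mathsf B=2|\II|^2|v|^2+2m\mathsf S-4\mathsf A,\qquad \Delta^2\mathsf B=8m|\II^\circ|^2.
\]
The spherical mean of a quartic form is its bi-Laplacian divided by $8m(m+2)$. This proves (ii).

For (iii), the pair $(\mathsf A,\mathsf B)$ determines $|H|^2$ and $|\II^\circ|^2$, hence $|\II|^2$. The formula for $\Delta\mathsf B$ then gives $\mathsf S$, and so $\mathsf Q$ and $\Ric^M=\mathsf A-\mathsf S$. Conversely, $\mathsf A-\mathsf S$ and $\Delta\mathsf Q$ determine $\mathsf A$ and $\mathsf S$, and then $\mathsf B$.

If $k=1$, the polynomial $\mathsf Q$ is the square of a scalar quadratic form and determines that form up to sign. If $m\le3$, the Ricci tensor determines the full curvature tensor. For tangent vectors $v_1,\dots,v_4$, consider
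\[
\ip{\II(v_1,v_2)}{\II(v_3,v_4)},\quad \ip{\II(v_1,v_3)}{\II(v_2,v_4)},\quad \ip{\II(v_1,v_4)}{\II(v_2,v_3)}.
\]
The Gauss equation gives their differences, and polarization of $\mathsf Q$ gives their sum. The Gram matrix of the vectors $\II(e_i,e_j)$ is therefore known, and it determines them up to an isometry.
\end{proof}

\end{document}
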